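# A short proof of the Halverscheid–Iannuzzi theorem on adapted complexifications of SL₂(ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halverscheid and Iannuzzi studied the maximal adapted complexifications $\Omega_m$ of a one-parameter family of left-invariant metrics on $SL_2(\mathbb R)$. They determined the fibres of the polar map $\Omega_m\to SL_2(\mathbb C)$ and the envelope of holomorphy of $\Omega_m$. We give a self-contained elementary proof, based on the derivative of one real function and on one Laurent series. We also correct the statement at the degenerate parameter $m=0$, where the complexification is Stein.

## 1. The theorem

Let $G=SL_2(\mathbb R)$, $G^{\mathbb C}=SL_2(\mathbb C)$ and $K=SO_2(\mathbb R)$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition and $B$ the Killing form. For $m\in\mathbb R$ consider the left-invariant metric and connection
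$$\nu_m(X,Y)=-mB(X_{\mathfrak k},Y_{\mathfrak k})+B(X_{\mathfrak p},Y_{\mathfrak p}),$$
$$\nabla_XY=\tfrac12[X,Y]+\tfrac{1+m}{2}\bigl([X_{\mathfrak k},Y_{\mathfrak p}]+[Y_{\mathfrak k},X_{\mathfrak p}]\bigr).$$
By Koszul's formula, $\nabla$ is the Levi-Civita connection of $\nu_m$ when $m\ne0$. For $m=0$ it is the limit of these connections.

An *adapted complexification* is a connected open neighbourhood of the zero section $G\subset TG$, with a real-analytic complex structure, such that for every geodesic $\gamma$ the map $\sigma+i\eta\mapsto\eta\,\gamma'(\sigma)$ is holomorphic wherever it takes values in that neighbourhood. The notion is due to Guillemin–Stenzel [GS] and Lempert–Szőke [LS], and for connections to Bielawski [Bi] and Szőke [Sz].

Identify $TG$ with $G\times\mathfrak g$ by left translation. The *polar map* is
$$P_m(g,X)=g\,\exp\bigl(i(-mX_{\mathfrak k}+X_{\mathfrak p})\bigr)\exp\bigl(i(1+m)X_{\mathfrak k}\bigr)\in G^{\mathbb C}.$$
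It is equivariant for left translations by $G$ and right translations by $K$.

**Theorem.** *For each $m\in\mathbb R$ there is an adapted complexification $\Omega_m$ containing all others, and $P_m:\Omega_m\to G^{\mathbb C}$ is locally biholomorphic. Moreover:*

**(a)** *If $m\le0$, then $P_m$ is injective on $\Omega_m$.*

**(b)** *If $m>0$, then $P_m$ is not injective on $\Omega_m$, and its fibres have at most two points.*

**(c)** *If $m\ne0$, every holomorphic function on $\Omega_m$ equals $F\circ P_m$ for a unique $F\in\mathcal O(G^{\mathbb C})$. Thus the Stein manifold $G^{\mathbb C}$ is the envelope of holomorphy of $\Omega_m$. The manifold $\Omega_m$ is not holomorphically convex, and for $m>0$ it is not holomorphically separable.*

**(d)** *$\Omega_0$ is biholomorphic to $\Delta\times\Delta\times\mathbb C^*$, where $\Delta$ is the unit disc.*

### Previous work

Parts (a)–(c) are the main results of Halverscheid and Iannuzzi [HI, Theorems 7.2 and 8.4], and theirs is the only proof I know. Related results concern Heisenberg groups [HI0] and $SU(2)$ [ABI].

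The proof in [HI] computes the full $6\times6$ differential of $P_m$, constructs slices for several group actions, and analyses level curves in a quotient. For (c) it uses Heinzner's theorem on Stein quotients and two theorems of Geatti and Iannuzzi [GI]: the classification of invariant Stein domains in $G^{\mathbb C}/K^{\mathbb C}$, and the univalence theorem for equivariant Riemann domains over that space.

### What is new

1. **The domain and the fibres (§4).** For $m\neq 0$, a change of coordinates turns $P_m$ into a shear along the orbits of a one-parameter group. One formula, (6), then gives $\Omega_m$, (a) and (b).
2. **The envelope (§§5–6).** Holomorphic functions are extended directly, by the classical logarithmic convexity of the domain of convergence of a Laurent series. No quotient theory, classification, univalence theorem or existence theorem for envelopes is needed.
3. **A correction.** Theorem 8.4 of [HI] also asserts that $\Omega_0$ is not holomorphically convex and has envelope $G^{\mathbb C}$. By (d), these two assertions are false. In the notation of that paper, the proof uses $[0,\frac\pi4]H\subset\Sigma_m$, which fails at the endpoint when $m=0$. Every other assertion of the two theorems is proved here.

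The invariants $s,t$, the functions $C,S$ and the one-parameter group used below all occur in [HI]. Section 2 repeats an argument of [HI0] for completeness. We quote only textbook facts.

## 2. The maximal domain

Along the zero section, $dP_m$ is the isomorphism $(X_1,X_2)\mapsto X_1+iX_2$. Define $\Omega_m$ as the connected component containing $G$ of the set where $dP_m$ is invertible. Give it the complex structure pulled back by $P_m$.

**Lemma 1.** *$\Omega_m$ is an adapted complexification and contains every other one.*

*Proof.* For $X\in\mathfrak g$ put $Y=-mX_{\mathfrak k}+X_{\mathfrak p}$ and $Z=(1+m)X_{\mathfrak k}$. The curve $\gamma(\sigma)=ge^{\sigma Y}e^{\sigma Z}$ has left-translated velocity $X(\sigma)=\operatorname{Ad}(e^{-\sigma Z})X$. This satisfies the geodesic equation $X'=-(1+m)[X_{\mathfrak k},X_{\mathfrak p}]$. So these curves are all the geodesics, and
$$P_m\bigl(\gamma(\sigma),\eta X(\sigma)\bigr)=g\,e^{(\sigma+i\eta)Y}e^{(\sigma+i\eta)Z}.$$
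The right side is holomorphic in $\sigma+i\eta$, so $\Omega_m$ is adapted.

Let $\Omega'$ be any adapted complexification. Along $G$ its complex structure sends vectors tangent to $G$ to vertical vectors. Thus $G$ is a real-analytic totally real submanifold of half dimension, and the inclusion $G\to G^{\mathbb C}$ extends holomorphically to a neighbourhood of $G$. By the identity theorem on complexified geodesics, the extension equals $P_m$ near $G$. By real-analyticity, $P_m$ is holomorphic on all of $\Omega'$.

At each point of $\Omega'$ the image of $dP_m$ is therefore a complex subspace. By equivariance it contains the tangent space of a left $G$-orbit, whose complex span is the whole tangent space of $G^{\mathbb C}$. Hence $dP_m$ is invertible on $\Omega'$, and $\Omega'\subset\Omega_m$. ∎

## 3. Coordinates, and the case $m=0$

After conjugating in $G^{\mathbb C}$, we may take $G=SU(1,1)$ with $K$ diagonal. Consider the conjugate-linear anti-automorphism
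$$p=\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto p^\dagger=\begin{pmatrix}\bar a&-\bar c\\-\bar b&\bar d\end{pmatrix}.$$
Then $G=\{p\in G^{\mathbb C}:p^\dagger p=I\}$. For $p\in G^{\mathbb C}$ write
$$p^\dagger p=\begin{pmatrix}s&\beta\\-\bar\beta&t\end{pmatrix},\qquad s=|a|^2-|c|^2,\quad t=|d|^2-|b|^2,\quad r=|\beta|.$$
Taking determinants gives $st+r^2=1$.

We have $p^\dagger p=q^\dagger q$ exactly when $q\in Gp$. By left equivariance this gives a test for singular points:

> (∗) If $P_m(g,X)^\dagger P_m(g,X)$ stays constant as $X$ moves along a regular curve, then $dP_m$ is singular along that curve.

Put $h_\tau=\operatorname{diag}(e^{\tau/2},e^{-\tau/2})$. From now on, an *orbit* means a curve $\tau\mapsto ph_\tau$, $\tau\in\mathbb R$. Right multiplication by $h_\tau$ acts by
$$(s,t,\beta)\longmapsto(e^\tau s,\;e^{-\tau}t,\;\beta).\tag{1}$$

The entire functions $C(x)=\cosh\sqrt x$ and $S(x)=\sinh\sqrt x/\sqrt x$ satisfy
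$$C^2-xS^2=1,\qquad 2C'=S,\qquad C=S+2xS'.$$
Euler's product $S(x)=\prod_{n\ge1}\bigl(1+\frac{x}{n^2\pi^2}\bigr)$ shows that on $(-\pi^2,\infty)$:

- $S$ increases from $0$ to $\infty$, so $C$ is an increasing diffeomorphism onto $(-1,\infty)$;
- $S'/S=\sum_{n\ge1}(x+n^2\pi^2)^{-1}$ is positive and decreasing, so $S'/S^3$ decreases strictly to $0$.

Give $Y\in\mathfrak g$ coordinates $(v,w)\in\mathbb R\times\mathbb C$ by
$$2iY=\begin{pmatrix}v&w\\-\bar w&-v\end{pmatrix},\qquad\text{and put } x=v^2-|w|^2 .$$
Then $e^{iY_{\mathfrak k}}=h_v$ and $(2iY)^2=xI$. For $p=ge^{iY}$ with $g\in G$ we get $p^\dagger p=e^{2iY}=C(x)I+2iS(x)Y$. That is,
$$s+t=2C(x),\qquad s-t=2vS(x),\qquad \beta=wS(x).\tag{2}$$

**Lemma 2.** *The map $(g,Y)\mapsto ge^{iY}$ is a diffeomorphism from $G\times\{x>-\pi^2\}$ onto $D=\{p\in G^{\mathbb C}:s+t>-2\}$.*

*Proof.* By (2) the image lies in $D$. Given $p\in D$, the equations (2) determine in turn $x>-\pi^2$, $v$ and $w$, smoothly in $p$. These values satisfy $x=v^2-|w|^2$, because
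$$(v^2-|w|^2)S^2=C^2-st-r^2=C^2-1=xS^2 .$$
The corresponding $Y$ has $e^{2iY}=p^\dagger p$, so $g=pe^{-iY}\in G$. This is a smooth inverse. ∎

We may thus regard $v,w,x$ as functions on $D$. Let $\Xi=\{s>0,\ t>0\}\subset D$. By (1), each orbit in $\Xi$ crosses $\{s=t\}$ exactly once, transversally. Call this point the *centre* of the orbit. By (2), the centres are exactly the points with
$$v=0,\quad |w|=\theta\in[0,\pi/2);\qquad\text{there } s=t=\cos\theta,\quad r=\sin\theta.\tag{3}$$

**Proof of the theorem for $m=0$.** If $X$ has coordinates $(v,w)$, then $P_0(g,X)=ge^{iX_{\mathfrak p}}h_v$. By Lemma 2 and (3), $P_0$ maps the connected set $\{|w|<\pi/2\}$ diffeomorphically onto $\Xi$.

For $|w|=\pi/2$, the point $ge^{iX_{\mathfrak p}}$ has $s=t=0$. By (1), $P_0^\dagger P_0$ is then independent of $v$, so $dP_0$ is singular by (∗). Hence $\Omega_0=\{|w|<\pi/2\}$, and $P_0:\Omega_0\to\Xi$ is biholomorphic.

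Finally, $p\mapsto(c/a,\,b/d,\,a)$ is a biholomorphism $\Xi\to\Delta\times\Delta\times\mathbb C^*$, since $d$ is recovered from $ad\,(1-\frac ca\cdot\frac bd)=1$. ∎

The domain $\Xi$ is the preimage in $G^{\mathbb C}$ of the Akhiezer–Gindikin domain [AG].

## 4. The polar map is a shear

From now on $m\ne0$, and $\lambda=(1+m)/m$. Use $Y=-mX_{\mathfrak k}+X_{\mathfrak p}$ as the fibre coordinate on $TG$, and let $v,w,x$ refer to $Y$. Then
$$P_m=g\,e^{iY}h_{-\lambda v}.$$
Where $x=-\pi^2$ we have $e^{2iY}=-I$ and $w\ne0$. There $P_m^\dagger P_m=-h_{-2\lambda v}$ is unchanged when $w$ rotates, so $dP_m$ is singular by (∗). Hence $\Omega_m\subset\{x>-\pi^2\}$.

Lemma 2 now identifies $\Omega_m$ with an open set $\Omega\subset D$, and $P_m$ with
$$\Phi:D\to G^{\mathbb C},\qquad \Phi(p)=p\,h_{-\lambda v(p)}.$$
The complex structure on $\Omega$ is always the one pulled back by $\Phi$.

The map $\Phi$ moves each point within its orbit:
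$$\Phi(ph_\tau)=ph_{\varphi(\tau)},\qquad \varphi(\tau)=\tau-\lambda v(ph_\tau).$$
Letting $p$ vary in a local transversal to the orbits, we see that $d\Phi$ is invertible exactly where $\varphi'\neq0$.

Let a dot denote $d/d\tau$. By (1), $s+t$ and $s-t$ are each other's derivatives. So (2) gives
$$\dot x=2v,\qquad \dot vS+2v^2S'=C=S+2xS'.\tag{4}$$
Therefore $\dot v=1-\kappa$, where
$$\kappa=2|w|^2\,\frac{S'}{S}(x)=2r^2\,\frac{S'}{S^3}(x)\ \ge0,\tag{5}$$
and
$$\boxed{\ \varphi'=\frac{(1+m)\kappa-1}{m}\ }\tag{6}$$

It follows that
$$\Omega=\{p\in D:(1+m)\kappa<1\}.\tag{7}$$
Indeed, this set contains $G$ and is open and closed in $\{\varphi'\ne0\}$. It is also connected: shrinking $w$ to $0$ with $g,v$ fixed increases $x$ and decreases $\kappa$, by the first expression in (5). In particular, $\Omega=D$ for $m\le-1$.

**Lemma 3.**

1. *If a point of an orbit lies in $\Omega$, so does every point of that orbit at which $s+t$ is at least as large.*
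2. *At an end of an orbit where $s+t\to+\infty$, the orbit eventually lies in $\Omega$, and $\varphi'\to-1/m$.*
3. *At a centre, $\kappa=1-\theta\cot\theta\in[0,1)$.*

*Proof.* Along an orbit $r$ is constant. By the second expression in (5), $\kappa$ is then a non-increasing function of $s+t=2C(x)$, and it tends to $0$ as $s+t\to\infty$. With (6) and (7), this gives the first two claims. At a centre $v=0$, so (4) gives $1-\kappa=\dot v=C/S=\theta\cot\theta$, read as $1$ when $\theta=0$. ∎

**Proof of (a) and (b).** On each interval in which an orbit meets $\Omega$, the function $\varphi$ is strictly monotone. Since $\Phi$ preserves orbits, the number of such intervals bounds the size of the fibres.

On an orbit outside $\Xi$, the function $e^\tau s+e^{-\tau}t$ is monotone or concave. By Lemma 3(1), the orbit meets $\Omega$ in at most one interval.

On an orbit in $\Xi$, take the centre $p$ as base point. Then $s+t=2\cos\theta\cosh\tau$. By Lemma 3, the orbit lies in $\Omega$ if its centre does, and otherwise it meets $\Omega$ in two half-lines. So all fibres have at most two points.

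If $m<0$, every centre lies in $\Omega$, by (7) and Lemma 3(3). This proves (a).

If $m>0$, choose $\theta$ so close to $\pi/2$ that $(1+m)\kappa>1$ at the centre $p$. By (2), $\varphi$ is an odd function on $\mathbb R$. By (5) and (6), $\varphi'$ decreases strictly on $[0,\infty)$ from a positive value to $-1/m$. Hence $\varphi$ has a zero $\tau_1>0$, and $\varphi'(\pm\tau_1)<0$. By (6) and (7), both points $ph_{\pm\tau_1}$ lie in $\Omega$, and $\Phi$ maps both to $p$. This proves (b). ∎

## 5. An extension lemma

This section concerns only $G^{\mathbb C}$ with its usual complex structure. Fix $0<\varepsilon<1$ and put $W=\Xi\cap\{r<\varepsilon\}$. This is a neighbourhood of $I$ and a union of orbits.

**Lemma 4.** *Let $f\in\mathcal O(W)$. Suppose that for every compact set $A$ contained in $\{s>0\}$ or in $\{t>0\}$ there is a $\tau\in\mathbb R$ such that $f$ extends holomorphically to an open set containing $W\cup Ah_\tau$. Then some $F\in\mathcal O(G^{\mathbb C})$ equals $f$ near $I$.*

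*Proof.* On $\{a\ne0\}$ use the coordinates $(z,y,\zeta)\in\mathbb C^2\times\mathbb C^*$ given by
$$p=\begin{pmatrix}\zeta&y/\zeta\\ z\zeta&(1+zy)/\zeta\end{pmatrix}.$$
Right multiplication by $h_\tau$ multiplies $\zeta$ by $e^{\tau/2}$, and
$$s=|\zeta|^2(1-|z|^2),\qquad t=|\zeta|^{-2}\bigl(|1+zy|^2-|y|^2\bigr).\tag{8}$$
Since $r^2=1-st$, the set $W$ contains $\{|z|,|y|\le\delta\}\times\mathbb C^*$ for some $\delta>0$. There we expand
$$f=\sum_{j,k\ge0,\ n\in\mathbb Z}f_{jkn}\,z^jy^k\zeta^n .$$
The set
$$\Lambda=\Bigl\{\xi\in\mathbb R^3:\ \sup_{j,k,n}|f_{jkn}|\,e^{j\xi_1+k\xi_2+n\xi_3}<\infty\Bigr\}$$
is convex. By Cauchy's estimates it contains the line $\{(\log\delta,\log\delta)\}\times\mathbb R$.

Let $\rho_1,\rho_2>0$ satisfy
$$\rho_1<1\qquad\text{or}\qquad \rho_2(1+\rho_1)<1.\tag{9}$$
By (8), the compact set $A=\{|z|\le\rho_1,\ |y|\le\rho_2,\ |\zeta|=1\}$ lies in $\{s>0\}$ in the first case and in $\{t>0\}$ in the second. Take $\tau$ as in the hypothesis. The extension of $f$ is holomorphic near
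$$Ah_\tau=\{|z|\le\rho_1,\ |y|\le\rho_2,\ |\zeta|=e^{\tau/2}\}.$$
It has the same Laurent coefficients as $f$, since it equals $f$ near $z=y=0$. Cauchy's estimates give
$$(\log\rho_1,\ \log\rho_2,\ \tau/2)\in\Lambda .$$

Suppose a linear form $\ell_1\xi_1+\ell_2\xi_2+\ell_3\xi_3$ is bounded above on $\Lambda$.

- The line in $\Lambda$ forces $\ell_3=0$.
- Taking $\rho_1=\frac12$ and $\rho_2$ arbitrary in (9) then forces $\ell_2=0$.
- Taking $\rho_1$ arbitrary and $\rho_2=1/(2+\rho_1)$ then forces $\ell_1=0$.

So the convex set $\Lambda$ lies in no half-space, and $\Lambda=\mathbb R^3$. By comparison with geometric series, the Laurent series converges locally uniformly on $\mathbb C^2\times\mathbb C^*$. Thus the germ of $f$ at $I$ extends to $\{a\ne0\}$.

Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ preserves $W$ and exchanges $a$ with $d$, $s$ with $t$, and $h_\tau$ with $h_{-\tau}$. So the germ also extends to $\{d\neq0\}$. The two extensions agree on the connected set $\{ad\ne0\}$. The remaining set $\{a=d=0\}$ has complex codimension two in $G^{\mathbb C}$, so it is removable by Riemann's second extension theorem. ∎

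## 6. Proof of (c)

**Extension.** By (3) and Lemma 3(3), we can choose $\varepsilon$ so small that all centres in $W$ lie in $\Omega$. Then $W\subset\Omega$ by Lemma 3(1), and $\Phi$ maps $W$ bijectively onto itself by Lemma 3(2). Given $u\in\mathcal O(\Omega)$, we check the hypothesis of Lemma 4 for $f=u\circ(\Phi|_W)^{-1}$.

Consider the open set
$$U=W\cup\bigl(\Omega\cap\{s>|t|\}\bigr)\subset\{s>0\}.$$
On an orbit with $s>0$, the inequality $s>|t|$ holds on an interval unbounded to the right, and on that interval $s+t$ increases to $+\infty$. By Lemma 3, $U$ meets every such orbit in a single interval $(\tau_0,\infty)$, where $-\infty\le\tau_0<\infty$.

Hence $\Phi$ is injective on $U$. It maps $U$ biholomorphically onto an open set $V\supset W$, and $u\circ(\Phi|_U)^{-1}$ extends $f$ to $V$.

Since $\varphi'\to-1/m$, the set $V$ meets every orbit in $\{s>0\}$ in an interval unbounded in the direction of $-m$. So the open sets $Vh_{nm}$, $n=1,2,\dots$, increase and cover $\{s>0\}$. Any compact $A\subset\{s>0\}$ lies in one of them, and then $Ah_{-nm}\subset V$. Exchanging $s$ with $t$ and reversing $\tau$ handles compact subsets of $\{t>0\}$.

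Lemma 4 gives $F\in\mathcal O(G^{\mathbb C})$ with $u=F\circ\Phi$ near $I$, hence on the connected manifold $\Omega$. The function $F$ is unique because $\Phi(\Omega)$ is open.

**Separability.** For $m>0$, part (b) provides two points with the same image. No function $F\circ\Phi$ separates them.

**Convexity.** Pull-back is a continuous linear bijection $\mathcal O(G^{\mathbb C})\to\mathcal O(\Omega)$ of Fréchet spaces. By the open mapping theorem, for each compact $L\subset G^{\mathbb C}$ there are a compact $M\subset\Omega$ and a constant $N$ with
$$\sup_L|F|\le N\sup_M|F\circ\Phi|\qquad\text{for all }F\in\mathcal O(G^{\mathbb C}).$$
Applying this to powers of $F$ and taking roots, we may take $N=1$. So $(\Phi|_\Omega)^{-1}(L)$ is a closed subset of the holomorphic hull of $M$ in $\Omega$.

If $\Omega$ were holomorphically convex, $\Phi|_\Omega$ would therefore be proper. Its image would be open and closed, hence all of $G^{\mathbb C}$. But on the orbit of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have $s+t=-2\cosh\tau\le-2$. This orbit misses $D$, so it misses $\Phi(\Omega)$, a contradiction. The theorem is proved. ∎

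## 7. Two by-products

**The explicit domain.** Since $C=S+2xS'$, formula (7) says that $\Omega_m$ is given by
$$x>-\pi^2,\qquad v^2+m|w|^2<\frac{C(x)}{2S'(x)}.$$
This recovers [HI, Proposition 4.2].

**The image for $m<-1$.** As in [HI], the image is the complement of the single $G\times K^{\mathbb C}$-orbit $\{r=0,\ s<0\}$. Indeed, by (1) and $st=1-r^2$, an orbit meets $\Omega=D$ exactly when it lies outside this set. It then meets $D$ in an interval, on which $\varphi'\ge1/|m|$ by (6). If this interval has a finite endpoint, then $r>0$. At that endpoint $S\to0$ and $v^2S^2=C^2-1+r^2\to r^2$, so $|\varphi|\to\infty$. Hence $\varphi$ maps the interval onto $\mathbb R$.
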